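\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Semi-Hamiltonian hydrodynamic type systems and their Riemann surfaces: rigidity and existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pavlov's criterion identifies the integrability of a symmetric hydrodynamic type system with the compatibility of its L\"owner equations. We show that both implications can fail, and we prove sharp replacements. If the equations are coupled through $k$ mean fields and a rank condition holds, then at most $4k$ of the $N$ conservation laws defining a semi-Hamiltonian system fail to extend to a generating function. This bound is attained for every $k$. For one mean field we give a necessary and sufficient condition for $N\geq 5$, and counterexamples for $N=2,3,4$. Finally, we construct a symmetric form and a Riemann surface with $N$ branch points for every holomorphic semi-Hamiltonian system.
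\end{abstract}

\tableofcontents

\bigskip
\textit{keywords}: hydrodynamic type system, Riemann invariants, L\"owner equations, Vlasov equation, chromatography.

MSC: 35L40, 35L65, 37K10.

\section{Introduction}

A hydrodynamic type system $u_t=V(u)u_x$ (see \cite{DN}) with distinct characteristic velocities $\mu^1,\dots,\mu^N$ is called \textit{semi-Hamiltonian} if it has Riemann invariants, $r^i_t=\mu^i(r)r^i_x$, and
\begin{equation}\label{semi}
\partial_l\Gamma_{ij}=\partial_j\Gamma_{il},\qquad
\Gamma_{ij}=\frac{\partial_j\mu^i}{\mu^j-\mu^i},\qquad i,j,l\ \text{distinct}.
\end{equation}
S.P. Tsarev \cite{Ts} showed that such systems are solvable by the generalized hodograph method. For reductions of the Benney chain, J. Gibbons and S.P. Tsarev \cite{G,GT} described the Riemann invariants as branch points of a Riemann surface which evolves by L\"owner equations.

M.V. Pavlov \cite{P1} extended this picture to the \textit{symmetric} systems
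\begin{equation}\label{sym}
u^a_t=\partial_x\psi(u;u^a),\qquad a=1,\dots,N.
\end{equation}
His \textit{Main statement} says that (\ref{sym}) is semi-Hamiltonian if and only if the L\"owner equations for the generating function of conservation laws $p_t=\partial_x\psi(u;p)$ are compatible. It is given without proof, and it is used in \cite{P2} to relate symmetric systems to integrable hydrodynamic chains. The main problem left open in \cite{P1} is to construct $\psi$ for a system not given in the form (\ref{sym}).

The closest later results concern fluxes $\psi(w,p)$ that depend on a single field $w$. A.V. Odesskii, M.V. Pavlov and V.V. Sokolov \cite{OPS} classified those which have hydrodynamic reductions, in the sense of \cite{FK}, with arbitrary velocities and any number of components (see also \cite{OS}). There the compatibility of the L\"owner equations is a hypothesis. For the Benney flux $p^2/2+w$ it has been deduced from one extra conservation law \cite{P3,PT}, and reductions with Jordan blocks were recently excluded in \cite{ALPG}. Particular chromatography systems with Riemann invariants were found in \cite{FT} and \cite{P1}. We know of no earlier result that derives the compatibility, for a general flux, from the semi-Hamiltonian property of a single system.

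We prove the following, under the nondegeneracy assumption (A) of Section 2.

\textbf{1}. Let $\psi$ depend on $u$ through $k$ functions $w(u)$. If $N\geq4k+3$, the semi-Hamiltonian property implies compatibility. Under a rank condition $N\geq 4k+1$ is enough. In fact, even if every equation has its own flux, at most $4k$ of the densities $u^a$ then fail to lie in a generating function, and this number is optimal (Theorem 1).

\textbf{2}. Let $k=1$ and $N\geq5$. Then the Main statement is true, provided that no velocity is a function of $w$ alone. Moreover, one semi-Hamiltonian system already forces $\psi$ to satisfy the integrability conditions of \cite{OPS} (Theorem 2). Neither restriction can be removed. For example,
\begin{equation}\label{four}
u^a_t=\partial_x\left(\frac{(u^a)^3}{3}+\frac{u^1u^2u^3u^4}{u^a}\right),\qquad a=1,\dots,4,
\end{equation}
is semi-Hamiltonian, but its L\"owner equations are incompatible.

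\textbf{3}. Every holomorphic semi-Hamiltonian system locally has a symmetric form and a connected Riemann surface whose branch points are its Riemann invariants (Theorem 3). This solves the open problem of \cite{P1} in the local holomorphic setting. Linearly degenerate systems are included.

The plan of the paper is as follows. In Section 2 the obstruction to compatibility is computed. Sections 3 and 4 treat $k$ mean fields and one mean field. Section 5 contains the examples which show sharpness. In Section 6 the Riemann surface of an arbitrary semi-Hamiltonian system is constructed.

\section{\textit{Symmetric} hydrodynamic type systems}

All functions are holomorphic, and $u$ ranges over a small ball $U\subset\mathbb{C}^N$. Real analytic systems are covered by complexification. We allow each equation its own flux:
\begin{equation}\label{gen}
u^a_t=\partial_x\psi^a(u;u^a),\qquad a=1,\dots,N,
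\end{equation}
where $\psi^a(u;p)$ is defined near $p=u^a$. We call the system \textit{symmetric} if all $\psi^a$ are restrictions of one function $\psi$ on $U\times D$, where $D\subset\mathbb{C}$ is connected. Invariance of $\psi$ under permutations of the $u^a$ will not be needed. It is no restriction near a point where the $u^a$ are distinct.

Let $V$ be the matrix of (\ref{gen}), and let $\nu^a=\psi^a_p(u;u^a)$. We assume throughout:

\medskip
\textbf{(A)} \textit{The eigenvalues $\mu^i$ of $V$ are distinct, and $\mu^i\neq\nu^a$ for all $i,a$.}
\medskip

Choose a frame of eigenvectors, $VX_i=\mu^iX_i$, and write $[X_i,X_j]=\sum_l c^l_{ij}X_l$. By the Frobenius theorem, Riemann invariants exist if and only if
\begin{equation}\label{frob}
c^l_{ij}=0\quad\text{for } l\neq i,j .
\end{equation}
A system of conservation laws with distinct velocities which has Riemann invariants satisfies (\ref{semi}) (B. S\'evennec \cite{Sev}). So (\ref{gen}) is semi-Hamiltonian if and only if (\ref{frob}) holds.

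We omit the index $a$ when it is fixed. A function $p(u)$ satisfies $p_t=\partial_x\psi(u;p)$ by virtue of (\ref{gen}) if and only if it solves the \textit{L\"owner equations}
\begin{equation}\label{low}
X_ip=f_i,\qquad f_i=\frac{X_i\psi}{m_i},\qquad m_i=\mu^i-\nu,\qquad \nu=\psi_p .
\end{equation}
Here $X_i$ acts on $\psi$ at fixed $p$. These are the equations of \cite{P1}, written in the eigenframe. By (A) they are regular at $p=u^a$. With $D_i=X_i+f_i\partial_p$, their compatibility means that
\begin{equation}\label{om}
\Omega_{ij}(u;p):=D_if_j-D_jf_i-\sum_l c^l_{ij}f_l
\end{equation}
vanishes identically. Since $p=u^a$ is a solution of (\ref{low}), we always have
\begin{equation}\label{zero}
\Omega^a_{ij}(u;u^a)=0 .
\end{equation}

\textbf{Definition 1}: \textit{The conservation law $u^a$ is called isolated if $\Omega^a_{ij}\not\equiv0$ for some $i,j$.}

If $u^a$ is not isolated, it belongs to a one-parameter family $p(u,\lambda)$ of solutions of (\ref{low}), the \textit{generating function}. The inverse function $\lambda(u;p)$ is the \textit{equation of the Riemann surface}. It satisfies the \textit{Gibbons equation}
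\begin{equation}\label{gib}
(\mu^i-\psi_p)X_i\lambda+\lambda_p\,X_i\psi=0,\qquad i=1,\dots,N .
\end{equation}
Conversely, a solution of (\ref{gib}) with $\lambda_p\not\equiv0$ implies $\Omega_{ij}\equiv 0$. For a symmetric system the $\Omega_{ij}$ are meromorphic on $U\times D$, so either all $u^a$ are isolated or none is.

The next statement is the branch point argument of \cite{G,P1}, with its hypothesis made explicit.

\medskip
\textbf{Proposition 1}: \textit{Let the L\"owner equations of a symmetric system be compatible. Suppose that for each $l$ there is a point $p^l(u)\in D$ at which $\psi_p=\mu^l$ and $X_l\psi\neq0$. Then the system is semi-Hamiltonian.}

\textbf{Proof}: Let $l\neq i,j$. Near $p=p^l$ the function $f_l$ is unbounded, and all terms of (\ref{om}) other than $c^l_{ij}f_l$ are holomorphic. Hence $c^l_{ij}=0$. $\square$

\medskip
From now until Section 6 we assume that
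\[
\psi^a=\psi^a(w(u),p),\qquad w=(w^1,\dots,w^k).
\]
We call the $w^\alpha$ \textit{mean fields}. Put
\[
\xi_i=X_iw\in\mathbb{C}^k,\qquad \eta_i=(\xi_i,\mu^i\xi_i)\in\mathbb{C}^{2k}.
\]
Every $\xi_i$ is nonzero, since otherwise (\ref{low}) would give $X_iu^a=0$ for all $a$. For $\eta=(\xi,\theta)\in\mathbb{C}^{2k}$ let $\sigma=\theta-\nu\xi$. Define a symmetric bilinear form on $\mathbb{C}^{2k}$ by
\begin{eqnarray*}
B(\eta,\tilde\eta)&=&\psi_{ww}(\sigma,\tilde\sigma)+(\sigma\cdot\psi_{wp})(\tilde\xi\cdot\psi_w)+(\tilde\sigma\cdot\psi_{wp})(\xi\cdot\psi_w)\\
&&+\,\psi_{pp}(\xi\cdot\psi_w)(\tilde\xi\cdot\psi_w).
\end{eqnarray*}
This form depends on $(w,p)$ only.

\medskip
\textbf{Lemma 1}: \textit{If $X_i\xi_j=X_j\xi_i$, then}
\begin{equation}\label{key}
\frac{m_i^2m_j^2}{\mu^i-\mu^j}\,(D_if_j-D_jf_i)=B(\eta_i,\eta_j)+L_{ij}\cdot\psi_w ,
\end{equation}
\textit{where}
\begin{equation}\label{L}
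L_{ij}=m_im_j\,X_i\xi_j-\frac{m_i^2(X_i\mu^j)\,\xi_j-m_j^2(X_j\mu^i)\,\xi_i}{\mu^i-\mu^j}
\end{equation}
\textit{is a polynomial in $\nu$ of degree at most two, whose coefficients do not depend on $a$ or $p$.}

\textbf{Proof}: Let $g_i=\xi_i\cdot\psi_w$, so that $f_i=g_i/m_i$, and let a prime denote $\partial_p$. Since $D_im_j=X_i\mu^j-g_i'-\psi_{pp}f_i$, we have
\[
D_if_j=\frac{X_i\xi_j\cdot\psi_w+\psi_{ww}(\xi_i,\xi_j)}{m_j}+\frac{g_ig_j'}{m_im_j}-\frac{g_j(X_i\mu^j-g_i')}{m_j^2}+\frac{\psi_{pp}g_ig_j}{m_im_j^2}.
\]
Subtract $D_jf_i$ and use $m_i-m_j=\mu^i-\mu^j$. The left side of (\ref{key}) becomes
\[
m_im_j\psi_{ww}(\xi_i,\xi_j)+m_ig_i'g_j+m_jg_j'g_i+\psi_{pp}g_ig_j+L_{ij}\cdot\psi_w .
\]
For $\eta=\eta_i$ we have $\sigma=m_i\xi_i$, so the first four terms add up to $B(\eta_i,\eta_j)$. $\square$

\section{Systems with finitely many mean fields}

We shall use the rank condition

\medskip
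\textbf{(B)} \textit{Any $N-1$ of the vectors $\eta_1,\dots,\eta_N$ span $\mathbb{C}^{2k}$.}
\medskip

It is automatic for $k=1$, $N\geq3$. In general it holds whenever the $3k$ covectors $dw^\alpha$, $dw^\alpha V$, $dw^\alpha V^2$ are independent, which can be checked without finding the velocities. Indeed, a relation $(\alpha+\mu^i\beta)\cdot\xi_i=0$ for all $i\neq l$, multiplied by $\mu^i-\mu^l$, is a relation between these covectors.

\medskip
\textbf{Theorem 1}: \textit{Let (\ref{gen}) be a semi-Hamiltonian system with $k$ mean fields.}

\textbf{(a)} \textit{If (B) holds, at most $4k$ of the conservation laws $u^a$ are isolated. This bound is attained for every $k$.}

\textbf{(b)} \textit{If the system is symmetric and $N\geq4k+3$, its L\"owner equations are compatible. If (B) holds, $N\geq 4k+1$ is enough.}

\textbf{Proof}: Take $X_i=\partial/\partial r^i$, where $r^i$ are Riemann invariants. Then $c^l_{ij}=0$ and $X_i\xi_j=X_j\xi_i$. Let
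\[
e^a(w,p)=(\psi^a_w,\ \psi^a_p\psi^a_w,\ (\psi^a_p)^2\psi^a_w)\in\mathbb{C}^{3k},
\]
and let $\ell_{ij}(r)\in\mathbb{C}^{3k}$ be the list of coefficients of $L_{ij}$. By Lemma 1, $\Omega^a_{ij}$ is a nonvanishing multiple of
\begin{equation}\label{G}
G^a_{ij}(r;p)=B^a(w,p)(\eta_i,\eta_j)+\ell_{ij}\cdot e^a(w,p).
\end{equation}

\textbf{(a)} Let $I$ be the set of indices of the isolated conservation laws, and suppose that $|I|>4k$. Pass to an open subset of $U$ on which the ranks used below are constant. Choose $J\subset I$ so that the vectors $e^b(w,u^b)$, $b\in J$, form a basis of the span of all $e^a(w,u^a)$, $a\in I$. Then $|J|\leq3k$, so the map
\[
\Phi=\big(w,(u^b)_{b\in J}\big)
\]
has rank at most $4k$. The forms $du^a$, $a\in I$, are independent. Hence there is $a\in I$ such that $du^a$ is not a combination of the components of $d\Phi$.

Write $e^a(w,u^a)=\sum_{b\in J}\kappa_b(r)\,e^b(w,u^b)$. By (\ref{zero}) and (\ref{G}), the bilinear form
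\[
B^a(w,u^a)-\sum_{b\in J}\kappa_b\,B^b(w,u^b)
\]
vanishes on all pairs $(\eta_i,\eta_j)$ with $i\neq j$. By (B), $\eta_i$ is a combination of the other $\eta_j$, so the form also vanishes on $(\eta_i,\eta_i)$. Since the $\eta_i$ span $\mathbb{C}^{2k}$, the form is zero. Thus at every point
\begin{equation}\label{span}
(e^a,B^a)(w,u^a)\in\mathcal{S}:=\mathrm{span}\,\{(e^b,B^b)(w,u^b):\ b\in J\}.
\end{equation}

The space $\mathcal{S}$ depends only on the value of $\Phi$. Through any point $r_0$ there is a curve on which $\Phi$ is constant and $u^a$ is a local parameter. Along this curve (\ref{span}) gives
\[
(e^a,B^a)(w(r_0),p)\in\mathcal{S}(r_0)\quad\text{for all $p$ near $u^a(r_0)$.}
\]
The linear functional $(e,B)\mapsto B(\eta_i,\eta_j)+\ell_{ij}\cdot e$, with $\eta_i,\eta_j,\ell_{ij}$ taken at $r_0$, vanishes on $\mathcal{S}(r_0)$ by (\ref{zero}). Therefore $G^a_{ij}(r_0;p)=0$ for all $p$ near $u^a(r_0)$. As $r_0$ ranges over an open set, $u^a$ is not isolated. This contradiction proves the bound. It is attained in Section 5.3.

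\textbf{(b)} The second assertion follows from (a), since for a symmetric system either all $u^a$ are isolated or none is. For the first, fix $i\neq j$, and let $s_i,s_j$ be nonzero components of $\xi_i,\xi_j$. By (\ref{L}) and (\ref{G}), the function $G_{ij}/(s_is_j)$ depends on $r$ only through
\[
w,\quad \mu^i,\quad \mu^j,\quad \frac{\xi_i}{s_i},\quad\frac{\xi_j}{s_j},\quad
\frac{\partial_i\partial_jw}{s_is_j},\quad\frac{\partial_i\mu^j}{s_i},\quad\frac{\partial_j\mu^i}{s_j}.
\]
This list has at most $k+2+2(k-1)+k+2=4k+2$ nonconstant entries. If $N\geq4k+3$, then on an open set some $du^a$ is not a combination of their differentials. Through each point $r_0$ of this set passes a curve on which they are all constant and $u^a$ varies. By (\ref{zero}), $G_{ij}(r_0;p)=0$ for $p$ near $u^a(r_0)$. Hence $G_{ij}\equiv0$ on $U\times D$. $\square$

\section{One mean field}

Let $k=1$, and assume that $\psi^a_{pp}\neq0$ at $p=u^a$. Now $V$ is a rank one perturbation of $\mathrm{diag}(\nu^a)$, and
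\[
\det(V-\nu^a)=\psi^a_w(w,u^a)\,\frac{\partial w}{\partial u^a}\,\prod_{b\neq a}(\nu^b-\nu^a).
\]
So the second half of (A) means that the $\nu^a$ are distinct and that all $\psi^a_w(w,u^a)$ and $\partial w/\partial u^a$ are nonzero.

Use $\nu=\psi_p$ as a coordinate instead of $p$, and introduce three functions of $(w,\nu)$:
\begin{equation}\label{E}
E_2=\frac{\psi_{ww}}{\psi_w},\qquad E_1=\psi_{wp}-\nu E_2,\qquad E_0=\psi_w\psi_{pp}-2\nu\psi_{wp}+\nu^2E_2 .
\end{equation}
Put $E(\nu;y,z)=E_0+E_1(y+z)+E_2\,yz$. Normalize the frame by $X_iw=1$. Then $B(\eta_i,\eta_j)=\psi_wE(\nu;\mu^i,\mu^j)$, and Lemma 1 gives
\begin{equation}\label{one}
\frac{m_i^2m_j^2}{(\mu^i-\mu^j)\psi^a_w}\,\Omega^a_{ij}=E^a(\nu;\mu^i,\mu^j)-\Pi_{ij}(\nu),
\end{equation}
where
\[
\Pi_{ij}(\nu)=\frac{1}{\mu^i-\mu^j}\left(m_i^2X_i\mu^j-m_j^2X_j\mu^i+m_i^2m_j^2\sum_l\frac{c^l_{ij}}{m_l}\right).
\]
The rational function $\Pi_{ij}$ does not depend on $a$. Its finite poles are simple and lie at those $\mu^l$, $l\neq i,j$, for which $c^l_{ij}\neq0$. It is $O(\nu^2)$ at infinity, because $\sum_lc^l_{ij}=[X_i,X_j]w=0$. In particular, for a semi-Hamiltonian system every $\Pi_{ij}$ is a polynomial of degree at most two.

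\medskip
\textbf{Theorem 2}: \textit{Let $k=1$, $N\geq5$ and $\psi^a_{pp}\neq0$. The following are equivalent.}

\textbf{(i)} \textit{The system (\ref{gen}) is semi-Hamiltonian.}

\textbf{(ii)} \textit{The L\"owner equations are compatible for every $a$. The functions $E_0^a,E_1^a,E_2^a$ are polynomials in $\nu$ of degree at most two, with coefficients that depend only on $w$ and are the same for all $a$.}

\textbf{(iii)} \textit{For some $a$ the L\"owner equations are compatible and $E^a_2$ is a polynomial in $\nu$.}

\textit{If no velocity $\mu^l$ is a function of $w$ alone, the condition on $E_2^a$ in (iii) can be omitted.}

\textbf{Proof}: The three vectors $(1,\mu^i+\mu^j,\mu^i\mu^j)$, $1\leq i<j\leq3$, are independent: up to sign, their determinant is the Vandermonde determinant of $\mu^1,\mu^2,\mu^3$. So $E_0,E_1,E_2$ are linear combinations of the three functions $E(\nu;\mu^i,\mu^j)$, with coefficients independent of $\nu$ and $a$.

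(i)$\Rightarrow$(ii). By (\ref{zero}) and (\ref{one}), there are polynomials $\Pi_s(u;\nu)$, $s=0,1,2$, of degree at most two in $\nu$ such that
\begin{equation}\label{interp}
E^a_s(w,\nu^a)=\Pi_s(u;\nu^a),\qquad a=1,\dots,N .
\end{equation}
Fix $a$, and choose four more indices $b_1,b_2,b_3,b_4$. Since $\partial w/\partial u^{b_4}\neq0$, we can use $w$ as a coordinate instead of $u^{b_4}$. Lagrange interpolation at $\nu^{b_1},\nu^{b_2},\nu^{b_3}$ shows that the coefficients of $\Pi_s$ depend only on $w,u^{b_1},u^{b_2},u^{b_3}$. Varying $u^a$ in (\ref{interp}), we obtain $E^a_s(w,\nu)=\Pi_s(u;\nu)$ for all $\nu$ near $\nu^a$. Hence $\Pi_s$ depends on $u$ only through $w$, and $E^a_s=\Pi_s$ for every $a$.

The right side of (\ref{one}) is now one polynomial of degree at most two, the same for all $a$. It vanishes at the $N$ distinct points $\nu^a$, so it is zero.

(ii)$\Rightarrow$(iii) is clear.

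(iii)$\Rightarrow$(i). Assume only that $\Omega^a_{ij}\equiv0$ for one $a$ and all $i,j$. Then $E(\nu;\mu^i,\mu^j)=\Pi_{ij}(\nu)$. So the $E_s$ are rational in $\nu$, with at most simple poles at the points $\mu^l$.

Fix $l$. The residue of $E(\nu;y,z)$ at $\nu=\mu^l$ is a symmetric polynomial in $y,z$ of degree at most one in each variable. It vanishes at $(y,z)=(\mu^l,\mu^j)$ for every $j\neq l$, because $\Pi_{lj}$ is regular at $\mu^l$. Therefore it equals $(y-\mu^l)(z-\mu^l)\,\mathrm{res}_{\mu^l}E_2$. Comparison with the residue of $\Pi_{ij}$ gives
\begin{equation}\label{c}
c^l_{ij}=\frac{\mu^j-\mu^i}{(\mu^i-\mu^l)(\mu^j-\mu^l)}\ \mathrm{res}_{\nu=\mu^l}E_2,\qquad l\neq i,j .
\end{equation}
If $E_2$ is a polynomial, (\ref{frob}) follows.

Finally, the rational function $E_2(w,\cdot)$ does not change along a level set of $w$. If it has a pole at $\mu^l(u)$ for $u$ in an open set, then $\mu^l$ is locally constant on these level sets. This proves the last assertion. $\square$

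\medskip
\textbf{Remark}: The derivation of (\ref{c}) uses only $N\geq3$.

\textbf{Remark}: The functional equation of \cite{OPS} requires the compatibility condition to be solvable for $\partial_i\partial_jw$, independently of $p$, for \textit{arbitrary} values of the two velocities. By (\ref{one}), this says that $E_0,E_1,E_2$ have degree at most two in $\nu$. The equation is solved in \cite{OPS} in terms of hypergeometric functions and their degenerations. Thus every semi-Hamiltonian system covered by Theorem 2 is a hydrodynamic reduction of one of the integrable Vlasov-type equations of \cite{OPS}.

\medskip
\textbf{Corollary}: \textit{Let $N\geq5$, $W_a''\neq0$, and let $w(u)\neq0$ be arbitrary. If the chromatography system}
\[
u^a_t=\partial_x\big[w(u)\,W_a(u^a)\big]
\]
\textit{satisfies (A) and is semi-Hamiltonian, then it has a generating function of conservation laws near each $u^a$. All $W_a$ satisfy one and the same equation $WW''=c_2W'^2+c_1W'+c_0$ with constant coefficients.}

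\textbf{Proof}: Here $\nu=wW'$, $E_2=0$, $E_1=\nu/w$ and $E_0=wWW''-2\nu^2/w$. Apply (ii). $\square$

In \cite{P1} an equivalent equation was derived for the Hamiltonian case $W_a=z_a'$, $w=h'(\sum z_b(u^b))$. For $N\geq5$ the special form of $w$ is therefore not needed.

\section{Exceptional systems}

All systems in this section are considered near a generic point.

\subsection{An auxiliary cubic system}

Let $n\geq3$, $\beta\neq0$ and $3\alpha+2\beta(n-2)=0$. Consider
\begin{equation}\label{cub}
v^a_t=\partial_x\big[\alpha(v^a)^3+\beta\rho v^a\big],\qquad \rho=\sum_{b=1}^n(v^b)^2 .
\end{equation}
This is one of the reductions of the Kupershmidt chain studied in \cite{P1}. We check directly that it is semi-Hamiltonian.

The squares $y_a=(v^a)^2$ satisfy $y_{a,t}=(3\alpha y_a+\beta\rho)y_{a,x}+2\beta y_a\rho_x$. For $\lambda=y^{-2}\prod_a(y-y_a)$ this gives
\[
\frac{\lambda_t-(3\alpha y+\beta\rho)\lambda_x+2\beta y\rho_x\lambda_y}{\lambda}=(3\alpha+2\beta n-4\beta)\rho_x=0 .
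\]
The critical points of $\lambda$ solve $\sum_a y/(y-y_a)=2$. For distinct positive $y_a$ there are $n$ of them, $\bar y_1,\dots,\bar y_n$: one is negative, and one lies between each two neighbouring $y_a$. The critical values $r^i$ satisfy $r^i_t=(3\alpha\bar y_i+\beta\rho)r^i_x$, with distinct velocities. They are independent, since $\partial\ln r^i/\partial y_a=1/(y_a-\bar y_i)$ is a Cauchy matrix. So they are Riemann invariants.

\subsection{Semi-Hamiltonian systems with isolated conservation laws}

By (\ref{one}), a semi-Hamiltonian system can have compatible L\"owner equations only if every $E(\nu;\mu^i,\mu^j)$ is a polynomial in $\nu$. The following systems violate this. Each of them satisfies (A) and is invariant under permutations of the $u^a$.

\medskip
\textbf{Example 1} ($N=4$): The system (\ref{four}) is symmetric, with
\[
\psi=\frac{p^3}{3}+\frac{w}{p},\qquad w=u^1u^2u^3u^4 .
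\]
It has the form $u^a_t=\partial_x(\partial h/\partial u^a)$, where $h=\frac1{12}\sum(u^a)^4+w$. Apply the orthogonal reflection $v^a=u^a-\frac12\sum_b u^b$. Then $\rho=\sum(u^a)^2$ and
\[
4\sum(v^a)^4=\sum(u^a)^4+6\sum_{a<b}(u^au^b)^2-24w .
\]
Hence $h=\frac18\rho^2-\frac16\sum(v^a)^4$. So (\ref{four}) becomes (\ref{cub}) with $n=4$, $\alpha=-2/3$, $\beta=1/2$, and it is semi-Hamiltonian.

On the other hand,
\[
\nu=p^2-\frac{w}{p^2},\qquad E(\nu;y,z)=4-\frac{y+z}{p^2}.
\]
The substitution $p^2\mapsto-w/p^2$ preserves $\nu$ but not $p^{-2}$, so $p^{-2}$ is not a polynomial in $\nu$. Since $\mu^i+\mu^j\neq0$ for some pair $i\neq j$, all four conservation laws $u^a$ are isolated.

\medskip
\textbf{Example 2} ($N=3$): Let
\[
\psi=p^3+w,\qquad w=\tfrac34(u^1+u^2)(u^1+u^3)(u^2+u^3).
\]
Put $u^a=2v^a-(v^1+v^2+v^3)$. Then $w=-6v^1v^2v^3$ and $2v^1=-(u^2+u^3)$, so that
\[
v^1_t=-\tfrac12\partial_x\big[(u^2)^3+(u^3)^3+2w\big]=\partial_x\big[3\rho v^1-2(v^1)^3\big],
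\]
and likewise for $v^2,v^3$. This is (\ref{cub}) with $n=3$, $\alpha=-2$, $\beta=3$. But $E=6p$ is not a polynomial in $\nu=3p^2$.

\medskip
\textbf{Example 3} ($N=2$): Take $\psi=p^3+u^1+u^2$. A two-component system with distinct velocities is always semi-Hamiltonian, and again $E=6p$.

\subsection{The bound $4k$ is attained}

Take $k$ uncoupled copies of (\ref{four}), with mean fields $w^1,\dots,w^k$. In the copy number $\alpha$ use the flux $p^3/3+w^\alpha/p+c_\alpha p$. The constant $c_\alpha$ shifts the velocities and the $\nu^a$ of this copy, so (A) holds for suitable $c_\alpha$.

The resulting system has $N=4k$ components and is semi-Hamiltonian. It satisfies (B), because any three of the four vectors $\eta_i$ of one copy span the coordinate plane of that copy. By Example 1 all $4k$ conservation laws are isolated. This completes the proof of Theorem 1.

\subsection{A Riemann surface without Riemann invariants}

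\textbf{Example 4}: For any $N\geq3$ consider the symmetric system
\begin{equation}\label{mean}
u^a_t=\partial_x\frac{(u^a+w)^2}{2},\qquad w=-\frac1N\sum_b u^b .
\end{equation}
Its characteristic polynomial is $\mu\chi'(\mu)/N$, where $\chi(\mu)=\prod(\mu-\nu^a)$ and $\nu^a=u^a+w$. So (A) holds generically, and one velocity is $\mu^N=0$.

Let $\psi=(p+w)^2/2$ and $\lambda=\prod(p-u^a)$. The expression $\lambda_t-\psi_p\lambda_x+\psi_x\lambda_p$ is a polynomial in $p$ of degree at most $N$. It vanishes at all $p=u^a$ by (\ref{mean}), and its coefficient of $p^N$ is $\sum u^b_x+Nw_x=0$. So $\lambda$ satisfies the Gibbons equation, and the L\"owner equations are compatible.

However, $E_2=1/\nu$, and (\ref{c}) gives $c^N_{ij}=(\mu^j-\mu^i)/(\mu^i\mu^j)\neq0$ for distinct $i,j<N$. Thus (\ref{mean}) has no complete set of Riemann invariants. The proviso in Theorem 2 and the condition $X_l\psi\neq0$ in Proposition 1 are both necessary.

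\section{The Riemann surface of an arbitrary semi-Hamiltonian system}

A system (\ref{sym}) does not determine its flux, since any multiple of $\prod(p-u^a)$ can be added to $\psi$. We now show that some symmetric form with a Riemann surface always exists.

\medskip
\textbf{Theorem 3}: \textit{A holomorphic system $u_t=V(u)u_x$ with distinct velocities is semi-Hamiltonian near a point if and only if, near this point, it can be brought by a change of field variables to a symmetric form (\ref{sym}) which satisfies (A) and has the following properties.}

\textbf{1}. \textit{The Gibbons equation (\ref{gib}) has a solution $\lambda(u;p)$ holomorphic on $U\times D$, where $D$ is connected.}

\textbf{2}. \textit{There are points $p^1(u),\dots,p^N(u)\in D$ such that at $p=p^i$}
\[
\lambda_p=0,\qquad\lambda_{pp}\neq0,\qquad\psi_p=\mu^i,\qquad\psi_{pp}\neq0,\qquad X_i\psi\neq0 .
\]

\textbf{3}. \textit{The critical values $\lambda(u;p^i)$ form a complete set of Riemann invariants.}

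\medskip
The construction starts from conservation laws that vanish on a hyperplane $r^i=\mathrm{const}$. These are familiar from the theory of entropies \cite{Se,PTz}. Superposing them with a singular kernel is the classical idea of progressing waves (see \cite{Lu}). The additional work is to join the $N$ singularities on one connected surface on which $p$ is a global coordinate.

\medskip
\textbf{Proof}: Sufficiency follows from Proposition 1. For necessity, let $r^i_t=\mu^i(r)r^i_x$ be semi-Hamiltonian near $r=0$.

\textit{Step 1: conservation laws vanishing on a hyperplane.} A conservation law $P_t=R_x$ is a solution of $\partial_jR=\mu^j\partial_jP$. Eliminating $R$ gives
\[
\partial_j\partial_lP=\Gamma_{jl}\partial_jP+\Gamma_{lj}\partial_lP,\qquad j\neq l .
\]
By the theorem of Darboux and Tsarev \cite{Da,Ts}, under condition (\ref{semi}) this system has a unique local solution with any prescribed values on the coordinate axes through a given point. The solution is holomorphic in $r$ and in any parameters on which the data and the point depend holomorphically.

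Take the point with $r^i=s$ and all other coordinates zero. Let $P_i(r;s)$ be the solution equal to $r^i-s$ on the $i$th axis through this point and to zero on the other axes. Normalize its flux $R_i(r;s)$ to vanish at the point. By uniqueness, $P_i$ vanishes on the hyperplane $r^i=s$, and then so does $R_i$. Hence
\begin{equation}\label{PR}
P_i=(r^i-s)A_i(r,s),\qquad R_i=(r^i-s)\tilde A_i(r,s),
\end{equation}
where $A_i(0,0)=1$ and $\tilde A_i(r,r^i)=\mu^iA_i(r,r^i)$. Fix $\delta>0$ such that these functions are holomorphic for $|r^j|,|s|<3\delta$.

\textit{Step 2: one branch point.} Define
\begin{equation}\label{int}
p_i(r,z)=\int_{-\delta}^{r^i}\frac{P_i(r;s)\,ds}{(z-s)^{3/2}},\qquad
q_i(r,z)=\int_{-\delta}^{r^i}\frac{R_i(r;s)\,ds}{(z-s)^{3/2}},
\end{equation}
with a straight path and the principal branch. These functions are holomorphic near every point $(0,z)$ with $z\notin(-\infty,0]$. Since $P_i$ and $R_i$ vanish at $s=r^i$, differentiation in $r$ produces no boundary terms. So $\partial_jq_i=\mu^j\partial_jp_i$ for all $j$.

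For $z$ near $0$ put $\zeta=(z-r^i)^{1/2}$ and substitute $s=z-\tau^2$. Then
\[
p_i=2\int_\zeta^{(z+\delta)^{1/2}}\Big(1-\frac{\zeta^2}{\tau^2}\Big)A_i(r,z-\tau^2)\,d\tau .
\]
Expand $A_i(r,z-\tau^2)=\sum_{n\geq0}a_n(r,z)\tau^{2n}$. The integrand has the primitive
\[
\sum_{n\geq0}a_n\left(\frac{\tau^{2n+1}}{2n+1}-\frac{\zeta^2\tau^{2n-1}}{2n-1}\right).
\]
At the upper limit this is holomorphic in $(r,z)$, hence in $(r,\zeta^2)$. At $\tau=\zeta$ it is holomorphic in $(r,\zeta)$ and equals $2a_0\zeta+O(\zeta^3)$. The same computation applies to $q_i$. Thus $p_i,q_i$ are holomorphic in $(r,\zeta)$ near $(0,0)$, and at $\zeta=0$
\begin{equation}\label{tip}
\partial_\zeta p_i=-4A_i(r,r^i),\qquad\partial_\zeta q_i=\mu^i\,\partial_\zeta p_i .
\end{equation}

\textit{Step 3: one surface.} Let $c_j=j\sqrt{-1}$. Let $K$ be the comb in the $\lambda$-plane formed by the teeth $c_j+[0,1]$, $j=1,\dots,N$, and the spine $[c_1+1,c_N+1]$. Choose a constant $m$ different from all $\mu^j(0)$ and a small $\kappa>0$. Put
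\begin{equation}\label{pq}
p=\lambda-\kappa\sum_jp_j(r,\lambda-c_j),\qquad q=m\lambda-\kappa\sum_jq_j(r,\lambda-c_j).
\end{equation}
For fixed $\lambda$ the pair $(p,q)$ is a conservation law. Near the $i$th tooth, including its tip $c_i$, both functions are holomorphic in $(r,\zeta)$, where $\lambda=c_i+r^i+\zeta^2$. Near the spine they are holomorphic in $(r,\lambda)$.

We claim that for $r=0$ and small $\kappa$ the function $p$ is injective on $K$, with nonzero derivative in these local coordinates. On a tooth, (\ref{tip}) gives
\[
\partial_\zeta p=2\zeta+4\kappa+O(\kappa\zeta),\qquad 0\leq\zeta\leq1,
\]
which has positive real part. On a fixed rectangle around the spine we have $|\partial_\lambda p-1|<1$. So $p$ is injective on each tooth and on the rectangle. Finally, $p-\lambda=O(\kappa)$ on $K$. Two points of $K$ with the same image are therefore $O(\kappa)$ apart, and they lie either on one tooth or in the rectangle. This proves the claim.

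Fix such a $\kappa$. By the inverse function theorem, $\lambda$ and $q$ become holomorphic functions of $(r,p)$ near each point of the compact connected set $\{0\}\times p(K)$. By injectivity these germs fit together. They define holomorphic functions $\lambda(r;p)$ and $\psi(r;p)=q$ on $U\times D$, where $U$ is a neighbourhood of $r=0$ and $D$ is a connected neighbourhood of $p(K)$.

At fixed $\lambda$ we have $\partial_j\psi+\psi_p\partial_jp=\mu^j\partial_jp$ and $\partial_jp=-\partial_j\lambda/\lambda_p$. This is the Gibbons equation (\ref{gib}) with $X_j=\partial_j$.

\textit{Step 4: the branch points.} Let $p^i(r)$ be the value of $p$ at $\zeta=0$ on the $i$th tooth. Since $\lambda=c_i+r^i+\zeta^2$ and $p_\zeta\neq0$, at this point $\lambda=c_i+r^i$, $\lambda_p=0$ and $\lambda_{pp}\neq0$. The terms of (\ref{pq}) with $j\neq i$ are even in $\zeta$, so (\ref{tip}) gives $\psi_p=q_\zeta/p_\zeta=\mu^i$. Moreover,
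\[
\psi_{pp}=\frac{q_{\zeta\zeta}-\mu^ip_{\zeta\zeta}}{p_\zeta^2}=\frac{2(m-\mu^i)+O(\kappa)}{p_\zeta^2}\neq0
\]
if $\kappa$ was chosen small enough. Differentiate (\ref{gib}) in $p$ at $p=p^i$, where $\partial_i\lambda=1$. We get $\partial_i\psi=\psi_{pp}/\lambda_{pp}\neq0$.

\textit{Step 5: the symmetric form.} Put $u^a(r)=p(r,c_a+\zeta_a^2)$ with small constants $\zeta_a>0$. Then $u^a_t=\partial_x\psi(r;u^a)$. At fixed $\lambda$ near the tip $c_a$ we have $\partial_i\zeta=-\delta_{ia}/(2\zeta)$. Hence at $r=0$
\[
\partial_iu^a=-\frac{2\kappa}{\zeta_a}\,\delta_{ia}+O(1),\qquad\zeta_a\to0 .
\]
For small $\zeta_a$ this matrix is diagonally dominant, so the $u^a$ are coordinates. The value $\nu^a=\psi_p(r;u^a)$ is close to $\mu^a$, and it differs from $\mu^a$ because $\psi_{pp}\neq0$ at $p^a$. After shrinking $U$, condition (A) holds. $\square$

\medskip
\textbf{Remark}: No condition on $\partial_i\mu^i$ was used. In particular, linearly degenerate systems also have a generating function whose flux is nonlinear in $p$.

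\section{Conclusion and outlook}

The criterion of \cite{P1} has two valid forms. If the flux may be chosen, it holds for all holomorphic systems with distinct velocities, provided that the Riemann surface is required to have $N$ branch points (Theorem 3). If the flux is given, integrability implies compatibility once the number of equations is large compared with the number of mean fields (Theorem 1). For one mean field the exact threshold is five equations (Theorem 2 and Section 5).

Some questions remain. For $k\geq2$ the systems of Section 5.3 use different fluxes in different equations. We do not know the exact threshold for a single holomorphic $\psi$, or whether condition (B) can be removed from Theorem 1(a). We have not classified the exceptional systems with one mean field and $N=3,4$. For $N=4$ they are very rigid: (\ref{interp}) says that the third divided differences of the $E_s$ at $\nu^1,\dots,\nu^4$ vanish, which is a finite equation for $w(u)$. Finally, the construction of Section 6 is local, its flux is in general complex and depends on all $N$ fields, and it requires the solution of linear Goursat problems.

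\end{document}
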